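\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\bk{{\bf k}}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\1{{\bf 1}}
\def\pmod #1{\ ({\rm{mod}}\ #1)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\title[Poisson gaps between the Piatetski-Shapiro primes]{The Poisson law for the gaps between the Piatetski-Shapiro primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every $c>15/13$, the normalized gaps between consecutive primes of the form $[n^c]$ are distributed like independent exponential random variables. Under the Riemann hypothesis, the same holds for almost every $c>1$.
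\end{abstract}
\maketitle

\section{Introduction}

Write $p_j$ for the $j$-th prime. Cram\'er's model predicts that the ratios
$$
\frac{p_{j+1}-p_j}{\log p_j}
$$
behave like independent exponential random variables of mean $1$. In 1976, Gallagher \cite{Ga76} deduced this Poisson law from a uniform version of the Hardy-Littlewood conjecture. Much less is known unconditionally. Goldston, Pintz and Y\i ld\i r\i m \cite{GPY13} proved that a positive proportion of the ratios lie below any given $t>0$, and Zhang \cite{Zh14} and Maynard \cite{Ma15} found infinitely many bounded gaps. But the ratios are not known to have any limiting distribution. In 2025, Kravitz, Woo and Xu \cite{KWX} obtained a Poisson law for the prime values $f(n)$, $n\leq X$, of a random polynomial $f$. There the polynomial is sampled afresh for each $X$, and its height grows with $X$.

Fix a non-integral $c>1$, and let
$$
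p_1^{(c)}<p_2^{(c)}<\cdots
$$
be the primes of the form $[n^c]$. In 1953, Piatetski-Shapiro \cite{PS53} proved that for $c<12/11$ there are $(1+o(1))x^{1/c}/\log x$ of them up to $x$. Rivat and Sargos \cite{RS01} extended this formula to $c<2817/2426$, and Rivat and Wu \cite{RW01} gave a lower bound of the same order for $c<243/205$. There are also metric results. Leitmann and Wolke \cite{LW75} proved the formula for almost all $c\in(1,2)$, and Deshouillers \cite{De76} showed that there are infinitely many such primes for almost all $c>1$.

In 2016, Li and Pan \cite{LP16} proved an analogue of the Maynard-Tao theorem: if $1<c<9/8$, then a block of boundedly many consecutive terms $[n^c]$ infinitely often contains $m+1$ primes. Their theorem concerns exceptionally small gaps. Here we ask how all the gaps are distributed. Dividing by the expected spacing, put
$$
\delta_j=\frac{p_{j+1}^{(c)}-p_j^{(c)}}{c\big(p_j^{(c)}\big)^{1-1/c}\log p_j^{(c)}}.
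$$
Our main result confirms Cram\'er's prediction for a typical exponent.

\begin{theorem}\label{main}
For Lebesgue almost every $c>15/13$, the following holds. For all $m\geq1$ and $t_1,\ldots,t_m\geq0$, the set of $j$ with
$$
\delta_{j+1}\leq t_1,\ \ldots,\ \delta_{j+m}\leq t_m
$$
has natural density
$$
(1-e^{-t_1})\cdots(1-e^{-t_m}).
$$
Under the Riemann hypothesis, this is true for almost every $c>1$.
\end{theorem}

In particular, for these $c$ every $t\geq0$ is a limit point of the $\delta_j$, and each ordering of $m$ consecutive normalized gaps occurs with density $1/m!$. We can also prescribe residue classes. The corresponding equidistribution of consecutive ordinary primes is a well-known conjecture (cf.\ \cite{LS16}).

\begin{theorem}\label{residue}
For almost every $c>6/5$, the following holds. For all $m,q\geq1$, all $b_1,\ldots,b_m$ coprime to $q$ and all $t_1,\ldots,t_m\geq0$, the set of $j$ with
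$$
\delta_{j+i}\leq t_i,\qquad p_{j+i}^{(c)}\equiv b_i\pmod{q}\qquad(1\leq i\leq m)
$$
has natural density $\varphi(q)^{-m}\prod_{i}(1-e^{-t_i})$.
\end{theorem}

The numbers $15/13$ and $6/5$ come only from the prime number theorem in almost all short intervals. Without that input, we still obtain the right order for the proportion of small gaps.

\begin{theorem}\label{small}
For almost every $c>1$ and every $t>0$, the set of $j$ with $\delta_j\leq t$ has lower density at least $1-(1-e^{-t})/t$ and upper density $O_c(t)$.
\end{theorem}

These results are metric. They give no individual exponent $c$, and they do not settle the conjecture in \cite{LP16} that $[n^c],\ldots,[(n+k)^c]$ are infinitely often all prime.

Gallagher's argument would require the Hardy-Littlewood formula for the tuples $[(n+h_1)^c],\ldots,[(n+h_\ell)^c]$ with $h_j\ll\log n$. We work instead with the average over all the $h_j$. The identity
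$$
\log\log n^c=\log c+\log\log n
$$
turns a change of $c$ into a translation. If the $\ell$-point correlation is wrong on a set $E$ of exponents, then the primes correlate with the rapidly oscillating part $G$ of a certain dual function. The sieve shows that $G$ cannot be concentrated on the primes, so $\|G\|_2$ is not small. But $\|G\|_2^2$ is again an $\ell$-point correlation, in which $G$ has replaced one of the primes. That point runs over about $\log n$ positions, and a two-point estimate for this average makes $\|G\|_2$ small. The replacement of a prime by a dual function is the densification of Conlon, Fox and Zhao \cite{CFZ15}. The main difficulty is that convergence for almost every $c$ forces us to treat sets $E$ of measure $(\log n)^{-A}$. For this we prove a trilinear smoothing inequality.

Section 2 bounds the relevant averages by Gowers norms, Section 3 proves the smoothing inequality, and Section 4 evaluates the correlations. The theorems are deduced in Section 5. We write $e(x)=\exp(2\pi\sqrt{-1}x)$, $e_t(u)=e(tu)$ and $\T=\R/\Z$. The symbol $\E$ denotes an average, and an integral without limits is over $\T$.

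\section{Gowers norms for the Piatetski-Shapiro sequences}

Fix $0<\epsilon_0\leq1$. Let $N\to\infty$ and $L=\log N$, and let $\E_n$ be the average over the integers $N<n\leq(1+\epsilon_0)N$. The letters $h,h',h_j$ always denote integers of size $O(L)$. Define
$$
a(y)=\frac L4\log\frac{\log y}{L}.
$$
For $N/2\leq y\leq3N$ and each fixed $i\geq1$,
\begin{equation}\label{deriv}
a^{(i)}(y)=\frac{(-1)^{i-1}(i-1)!}{4y^i}\big(1+O(L^{-1})\big).
\end{equation}
For $h\neq0$, put $b(y)=a(y+h)-a(y)$ and
\begin{align*}
T(g,F_1,F_2)&=\int g(u)\,\E_nF_1(u+a(n))F_2(u+a(n+h))\,du\\
&=\int\E_n\,g(v-a(n))F_1(v)F_2(v+b(n))\,dv.
\end{align*}

A quantity is \emph{large} if its modulus is at least $L^{-O(1)}$, and \emph{negligible} if it is $O_A(L^{-A})$ for every $A$. In any implication, the exponents $O(1)$ in the conclusion depend only on those in the hypotheses and on the fixed parameters. The functions in our averages are bounded by $L^{O(1)}$. In Sections 2 and 3 we rescale them to be bounded by $1$ when convenient.

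Such a function on $\T$ has \emph{order} $\mu$ if its total variation is at most $N^\mu L^{O(1)}$. It has \emph{twisted order} $\mu$ if it equals $e_{t_0}f$, where $t_0\in\Z$ and $f$ has order $\mu$. Both properties are preserved by products, and by convolution with a kernel of bounded $L^1$ norm. If $f$ has order $\mu$, then
\begin{equation}\label{order}
\|f(\cdot+y)-f\|_1\leq|y|N^\mu L^{O(1)},\qquad|t\widehat f(t)|\leq N^\mu L^{O(1)}.
\end{equation}
In particular, $f$ differs negligibly in $L^1$ from its Fej\'er mean of degree $N^{\mu+\epsilon}$.

\begin{lemma}\label{exp}
Let $N^\epsilon\leq Z\leq N^C$. Suppose that either\medskip

\noindent(i) $\phi$ is real and $|\phi^{(i)}|\asymp_iZN^{-i}$ on $[N,2N]$ for each $i\geq2$; or\medskip

\noindent(ii) $\phi=ta+\xi b$ with $t,\xi\in\R$, and $Z=|t|+|\xi h|/N$.\medskip

\noindent Then $\E_ne(\phi(n))\ll N^{-\kappa}$, where $\kappa>0$ depends only on $\epsilon$ and $C$.
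\end{lemma}
\begin{proof}
Take the least $i\geq2$ with $ZN^{-i}\leq N^{-1/2}$. If $\kappa_0>0$ is small in terms of $\epsilon$ and $C$, van der Corput's $i$-th derivative test \cite[Theorems 5.9 and 5.13]{Ti86} saves a power of $N$ on any interval where
\begin{equation}\label{vdc}
N^{-\kappa_0}\ll|\phi^{(i)}|N^i/Z\ll1.
\end{equation}
This proves (i). In case (ii) we have $\phi^{(i)}=a^{(i)}\cdot(t+\xi b^{(i)}/a^{(i)})$. By (\ref{deriv}), the ratio $b^{(i)}/a^{(i)}$ is $O(|h|/N)$ and has derivative $(1+o(1))ih/y^2$. So (\ref{vdc}) holds outside one interval of length $O(N^{1-\kappa_0})$.
\end{proof}

Let $\cC$ denote complex conjugation. For $\bk\in\R^r$, put
$$
\Delta_\bk f(u)=\prod_{\omega\in\{0,1\}^r}\cC^{|\omega|}f(u+\omega\cdot\bk).
$$
Given probability measures $\lambda_1,\ldots,\lambda_r$, define the box norm by
$$
\|f\|_{\lambda_1,\ldots,\lambda_r}^{2^r}=\E_\bk\int\Delta_\bk f,
$$
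where the $k_i$ are independent and $k_i$ is the difference of two independent samples of $\lambda_i$. Thus $\|f\|_\lambda=\|f*\lambda\|_2$. For $r=0$ we use $|\int f|$. The norm does not decrease when a measure is added to the list, and it does not increase when some $\lambda_i$ is convolved with a probability measure. We write $\alpha[K]$ for the distribution of $\alpha k$ with $k$ uniform in $\{1,\ldots,K\}$. We write $U^s(\sigma)$ for the norm formed with $s$ copies of the uniform measure on $[0,\sigma]$.

We use the Gowers-Cauchy-Schwarz inequality and the following box inequality; see \cite[Appendix B]{GT10}. Suppose that $\bk$ has independent coordinates, and that each $\beta_i(\bk)$ is bounded by $1$ and does not depend on $k_i$. Then
\begin{equation}\label{box}
\bigg|\E_\bk\Phi(\bk)\prod_{i=1}^r\beta_i(\bk)\bigg|^{2^r}\leq\E_{\bk^0,\bk^1}\prod_\omega\cC^{|\omega|}\Phi(\bk^\omega),
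\end{equation}
where $\bk^0,\bk^1$ are independent copies of $\bk$ and $\bk^\omega=(k_1^{\omega_1},\ldots,k_r^{\omega_r})$. Put
$$
f^*(u)=\prod_\omega\cC^{|\omega|}f(u+k_1^{\omega_1}+\cdots+k_r^{\omega_r}).
$$
This is a translate of $\Delta_{\bk^1-\bk^0}f$. If $G=\E_yG_y$ is an average of functions, then
\begin{equation}\label{inter}
\E_\bk\int\Delta_\bk G\cdot\chi_\bk\text{ is large}\ \Longrightarrow\ \E_{\bk^0,\bk^1}\E_y\int G_y^*\prod_\omega\cC^{r+|\omega|}\chi_{\bk^\omega}\text{ is large}.
\end{equation}
Indeed, expand the factor of $\Delta_\bk G$ with $\omega=(1,\ldots,1)$, and apply (\ref{box}) for fixed $u$ and $y$. This is the dual-difference interchange of Peluse and Prendiville \cite{PP24}.

\begin{proposition}\label{control}
Fix $\mu>0$ and $C\geq1$. For every sufficiently small $\eta>0$ there is $s\geq2$ such that the following hold with $\sigma=1/[N^{\mu-\eta}]$.\medskip

\noindent(i) Suppose that $\mu>1$. Let each of $\Phi_n(u)$ and $\Phi'_n(u)$ be a product of boundedly many (possibly no) factors of the forms
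$$
f(u-a(n+h)),\qquad f(u+a(n+h')-a(n+h))\quad(h'\neq h).
$$
Here $f,h,h'$ may change from factor to factor, and every $f$ has order $\mu+\eta$. If $f_0$ has order $\mu+\eta$ and $\int f_0\cdot\E_n\Phi_n\cdot\E_{n'}\Phi'_{n'}$ is large, then $\|f_0\|_{U^s(\sigma)}$ is large.\medskip

\noindent(ii) Let $g$ have twisted order $\mu+\eta$, and let $F_1,F_2$ have order $C$. If $T(g,F_1,F_2)$ is large, then $\|g\|_{U^s(\sigma)}$ is large.
\end{proposition}

We need two lemmas. The first is a form of Bergelson's PET induction \cite{Be87}; compare \cite{TZ18}.

\begin{lemma}\label{pet}
Let $\theta\in\R^d$, $N^\epsilon\ll M\leq N$ and $K=[M^{1/2}]$. Let $P_0,\ldots,P_r\in\Z[m]^d$ have coefficients of size $L^{O(1)}$, with $d$, $r$ and the degrees bounded. Suppose that no $P_j-P_0$ with $j\geq1$ is constant. If
\begin{equation}\label{poly}
\E_{m\leq M}\int\prod_{j=0}^rf_j(u+\theta\cdot P_j(m))\,du
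\end{equation}
is large, then there are $t=O(1)$ nonzero vectors $q_i\in\Z^d$ of size $L^{O(1)}$ such that $\|f_0\|_{(\theta\cdot q_1)[K],\ldots,(\theta\cdot q_t)[K]}$ is large.
\end{lemma}
\begin{proof}
Two operations keep (\ref{poly}) large. First, by translating $u$, we may \emph{subtract} one polynomial from all of them. Second, we may \emph{double} the family: average over the shifts of $m$ up to $L^B$, and apply the Cauchy-Schwarz inequality in $(u,m)$. The factors with constant polynomials disappear, and every other factor acquires a conjugate copy with polynomial $P_j(m+k)$. If $B$ is big enough, the new average is large for some $1\leq k\leq L^B$, and $k$ can be chosen outside any given set of bounded cardinality.

The \emph{type} of a family lists the number of distinct leading coefficients in each positive degree, starting from the highest. Doubling preserves the type. After a doubling, subtracting a member of least degree lowers the type lexicographically. Since the size of the family at most doubles each time, this can be repeated only boundedly often.

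We may assume $r\geq1$. First subtract a $P_j$ with $\deg(P_0-P_j)$ maximal, so that $P_0$ has maximal degree. If $\deg P_0\geq2$, double, choosing $k$ so that no $P_0(m)-P_j(m+k)$ is constant. This excludes at most one $k$ for each $j$. If some member now has a leading term different from that of $P_0$, subtract such a member of least degree. Otherwise subtract a $P_j$ with $\deg(P_0-P_j)$ maximal. In both cases the type drops, while $P_0$ keeps maximal degree and differs from every other member by a non-constant polynomial. So we reach $\deg P_0=1$.

Finally subtract $P_0$. The other polynomials become $q_jm+\text{constant}$, with $q_j\neq0$. Replace $m$ by $m+\sum_ik_i$ and $u$ by $u-\sum_ik_i\theta\cdot q_i$, where $1\leq k_i\leq K$. The $j$-th factor no longer depends on $k_j$, and (\ref{box}) finishes the proof.
\end{proof}

The second lemma uses concatenation, which was introduced by Tao and Ziegler \cite{TZ16}. The quantitative step (\ref{double}) is of the kind found in \cite{Ku24,KKL}.

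\begin{lemma}\label{concat}
Let $N^\epsilon\ll K\leq N$ and $0<\sigma<1$, and let $(\alpha_1,\ldots,\alpha_t)$ be a random vector, with $t$ bounded. Suppose that for every $C'$ there is $\kappa>0$ such that $\E e(\xi\alpha_i)\ll N^{-\kappa}$ for all $i$ and all integers $\xi$ with $1/(2\sigma)<|\xi|\leq N^{C'}$. If $f$ has order $C$ and $\E\|f\|_{\alpha_1[K],\ldots,\alpha_t[K]}$ is large, then $\|f\|_{U^s(\sigma)}$ is large for some $s=O(1)$.
\end{lemma}
\begin{proof}
Let $\boldsymbol\nu$ be a random list of $r$ measures. Let $\lambda$ be a convolution of boundedly many measures $\alpha[K']$, with random $\alpha$ and fixed lengths $K/L^{O(1)}\leq K'\leq K$. Let $(\boldsymbol\nu',\lambda')$ be an independent copy of $(\boldsymbol\nu,\lambda)$. We claim that
\begin{equation}\label{double}
\E\|f\|_{\boldsymbol\nu,\lambda}\text{ is large}\ \Longrightarrow\ \E\|f\|_{\boldsymbol\nu,\boldsymbol\nu',\lambda^\flat*\lambda'}\text{ is large},
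\end{equation}
where $\lambda^\flat$ is obtained from $\lambda$ by dividing its lengths by a suitable power of $L$.

Write $\|f\|_{\boldsymbol\nu,\lambda}^{2^{r+1}}=\int f\,\cD f$, where the dual function $\cD f$ is the average of the product of the factors with $\omega\neq0$. Define $\cD'$ likewise. By Cauchy-Schwarz, $\E\int\overline{\cD'f}\,\cD f$ is large. By Gowers-Cauchy-Schwarz, so is $\E\|\cD'f\|_{\boldsymbol\nu,\lambda}$. The $2^{r+1}$-th power of the last norm is
$$
\E_\bk\int\Delta_\bk(\cD'f)\cdot\chi_\bk,
$$
where $\bk$ comes from $\boldsymbol\nu$ and $\chi_\bk$ is a bounded function convolved with $\lambda$. By (\ref{inter}), $\E|\int\chi\,\cD'(f^*)|$ is large, where $\chi$ is a product of $2^r$ functions $\chi_\bk$ or their conjugates. Apply Gowers-Cauchy-Schwarz in the directions $\boldsymbol\nu'$, if there are any. We find that
$$
\E\bigg|\E_l\int\Delta_{\bk'}\chi(u)\,\overline{\Delta_{\bk'}f^*(u+l)}\,du\bigg|
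$$
is large, where $\bk'$ comes from $\boldsymbol\nu'$ and $l$ comes from $\lambda'$. Given $B$, we can choose $\lambda^\flat$ so that translation by a point of its support changes $\chi$ by $O(L^{-B})$. Hence $\E\|\Delta_{\bk'}f^*\|_{\lambda^\flat*\lambda'}$ is large. Monotonicity under convolution now gives (\ref{double}).

We prove the lemma by induction on $t$, the case $t=0$ being trivial. Apply (\ref{double}) repeatedly, starting from $\lambda=\alpha_t[K]$. For any fixed power $\ell$ of $2$, we find that $\E\|f\|_{\boldsymbol\nu^{(1)},\ldots,\boldsymbol\nu^{(\ell)},\lambda}$ is large. Here the $\boldsymbol\nu^{(j)}$ are independent copies of $(\alpha_1[K],\ldots,\alpha_{t-1}[K])$, and $\lambda$ is now a convolution of $\ell$ independent measures $\alpha_t[K']$ with $K'\geq K^{1/2}$. If $\ell$ is big enough, then
$$
\E\sum_{1/(2\sigma)<|\xi|\leq N^{2C+1}}|\widehat\lambda(\xi)|^2\ll N^{2C+1}(K^{-1/2}+N^{-\kappa})^\ell\ll N^{-1}.
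$$
For any $\phi$ of order $C$ we have $\|\phi\|_\lambda^2=\sum_\xi|\widehat\phi(\xi)\widehat\lambda(\xi)|^2$. The terms with $|\xi|>N^{2C+1}$ are negligible by (\ref{order}), and those with $|\xi|\leq1/(2\sigma)$ contribute $O(\|\phi\|_{U^1(\sigma)}^2)$. So we may replace $\lambda$ by the uniform measure on $[0,\sigma]$. It remains to apply the induction hypothesis to $\boldsymbol\nu^{(1)},\ldots,\boldsymbol\nu^{(\ell)}$ in turn, each time to the function $\Delta_\bk f$ with $\bk$ taken from all the other directions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{control}]
Choose an irrational $\tau\in(0,1)$ with $2\tau<\mu$, and with $1+\tau<\mu$ if $\mu>1$. We also require that $\mu\neq i\tau+l$ for all integers $i\geq1$, $l\geq0$. Take $\eta<1$ so small that always $|i\tau+l-\mu|\geq3\eta$. Let
$$
m_0=[N^{1-\tau}],\qquad D=[2(C+\mu+10)/\tau],\qquad M=[N^{\min\{\tau/2,\ \eta/D\}}].
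$$
With negligible error we may replace $n$ by $n+m_0m$ and average over $m\leq M$. By Taylor's formula,
$$
a(n+m_0m+h)=a(n+h)+\sum_{\substack{i\geq1,\ l\geq0\\ i+l\leq D}}\theta_{il}(n)m^ih^l+O(N^{-C-\mu-10}),
$$
where
$$
\theta_{il}(n)=\frac{m_0^i\,a^{(i+l)}(n)}{i!\,l!},\qquad|\theta_{il}(n)|\asymp N^{-i\tau-l}.
$$
Call the coordinate $(i,l)$ \emph{visible} if $i\tau+l<\mu$. Suppose that $P$ has degree at most $D$ and coefficients of size $L^{O(1)}$. Then the invisible coordinates contribute at most $N^{-\mu-2\eta}L^{O(1)}$ to $\theta\cdot P(m)$. By (\ref{order}), they may be deleted inside a function of order $\mu+\eta$.

Let $q\neq0$ be an integer vector of size $L^{O(1)}$, supported on the visible coordinates. The numbers $i\tau+l$ are distinct, so one term of $q\cdot\theta(y)$ dominates in every derivative. By Lemma \ref{exp}(i),
\begin{equation}\label{decay}
\E_ne(\xi q\cdot\theta(n))\ll N^{-\kappa}\qquad\big(1/(2\sigma)<|\xi|\leq N^{C'}\big).
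\end{equation}

(i) Shift $n$ and $n'$ by the same $m_0m$, and delete the invisible coordinates. For a large proportion of the pairs $(n,n')$ we obtain a large average (\ref{poly}), with $\theta=(\theta(n),\theta(n'))$ and $P_0=0$. Every other polynomial has either a $(1,0)$-coordinate $-m$ or a $(1,1)$-coordinate $(h'-h)m$, so it is non-constant. Apply Lemma \ref{pet}. There are only $L^{O(1)}$ choices for the vectors $q_i$, so one choice serves for a large proportion of the pairs. Now use (\ref{decay}) and Lemma \ref{concat}.

(ii) Write $g=e_{t_0}g_1$, with $g_1$ of order $\mu+\eta$. By (\ref{order}), $T(g,F_1,F_2)$ is negligible unless
\begin{equation}\label{centre}
|t_0|\leq N^{C+\mu+2}.
\end{equation}
Use the second expression for $T$, absorb $e(t_0v)$ into $F_1$, and keep all the coordinates for now. For a large proportion of $n$ we obtain a large average (\ref{poly}) with an extra weight $e(\phi(m))$, where $\phi$ is a polynomial of degree at most $D$.

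We first remove the factors coming from $F_1$ and $F_2$. Double the family, subtract a polynomial of least degree among these factors, and repeat. The type of this subfamily drops each time, so it is empty after boundedly many steps. Then $D$ more doublings make the weight constant. Only translates of $g_1$ and $\overline{g_1}$ remain, so we may now delete the invisible coordinates.

Every polynomial that was subtracted has $(2,0)$-coordinate zero. Hence each remaining polynomial has $(2,0)$-coordinate $-(m+k)^2$ for some $k\geq0$, and exactly one has $k=0$. Take that one as $P_0$, and conclude as in (i). Finally, $\|g\|_{U^s(\sigma)}=\|g_1\|_{U^s(\sigma)}$ for $s\geq2$.
\end{proof}

\section{A smoothing inequality}

The next proposition is a discrete relative of the inequality behind Bourgain's nonlinear Roth theorem \cite{Bo88}.

\begin{proposition}\label{smooth}
Fix $C\geq1$, and suppose that $g,F_1,F_2$ have order $C$. For every $A$ there is $B$ such that
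\begin{equation}\label{smootheq}
|T(g,F_1,F_2)|\leq L^{-A}+\sum_{|t|\leq L^B}|\widehat g(t)\,T(e_t,F_1,F_2)|.
\end{equation}
\end{proposition}

Let $\mathrm H(\mu)$ be the same assertion for all $g$ of twisted order $\mu$ and all $F_1,F_2$ of order $C$. We prove $\mathrm H(\mu)$ for small $\mu$, and then increase $\mu$.

Let $V_R$ be the de la Vall\'ee Poussin kernel. Thus $\|V_R\|_1\leq3$, and $\widehat V_R$ lies in $[0,1]$, equals $1$ on $[-R,R]$ and vanishes outside $[-2R,2R]$. By subtracting such a mean from $g$, it suffices to prove that $|T(g,F_1,F_2)|\leq L^{-A}$ whenever
\begin{equation}\label{high}
\widehat g(t)=0\qquad(|t|\leq2R),
\end{equation}
where $R$ is the integer part of a sufficiently high power of $L$. We shall also use the identity
\begin{equation}\label{bilinear}
T(e_t,F_1,F_2)=\sum_\xi\widehat F_1(-t-\xi)\widehat F_2(\xi)\,\E_ne\big(-ta(n)+\xi b(n)\big).
\end{equation}

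\begin{lemma}\label{base}
$\mathrm H(\mu)$ holds for some $\mu>0$.
\end{lemma}
\begin{proof}
Let $\mu$ be small in terms of $C$, and let $g=e_{t_0}g_1$ satisfy (\ref{centre}) and (\ref{high}). Replace $g_1$ and $F_2$ by their Fej\'er means of degrees $N^{2\mu}$ and $N^{C+1}$. Then $g$ has $O(N^{2\mu})$ frequencies. By (\ref{bilinear}) and Lemma \ref{exp}(ii), $T$ is negligible if $|t_0|>N^{1/10}$, and the frequencies of $F_2$ beyond $N^{11/10}$ contribute negligibly. So we may assume that $g$ and $F_2$ are bounded trigonometric polynomials of degrees $O(N^{1/10})$ and $O(N^{11/10})$.

By Bernstein's inequality, we may now replace $b(n)$ by $ha'(n)$, and the sum over $n$ by an integral. Put $y=a(n)$. Up to a negligible error,
$$
T(g,F_1,F_2)=\int F_1(v)\int_{I_0}g(v-y)F_2\big(v+h\beta(y)/N\big)\psi(y)\,dy\,dv,
$$
where
\begin{equation}\label{psi}
I_0=[0,a((1+\epsilon_0)N)],\qquad\beta(y)=\tfrac14\exp\big(L-Le^{4y/L}-4y/L\big),\qquad\psi=\frac1{\epsilon_0\beta}.
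\end{equation}
Cut $\T$ into arcs of length $\asymp N^{-1/2}$. As $v$ runs over one arc, $g(v-y)$ changes negligibly, and the argument of $F_2$ stays in an arc of comparable length. Applying Plancherel's theorem on each arc, we see that it suffices to bound
$$
\int\sup_{\xi\in\R}\bigg|\int_{I_0}g(v-y)e(\xi\beta(y))\psi(y)\,dy\bigg|\,dv.
$$

We follow the method of Stein and Wainger \cite{SW01}. Let $\xi=\xi(v)$ be measurable, and put $\Xi=R^{1/4}$. If $|\xi|\leq\Xi$, then partial integration and (\ref{high}) show that the inner integral is
$$
\ll\Xi\sum_{|t|>R}\frac{|\widehat g(t)|}{|t|}\ll R^{-1/4}.
$$
Let $Ug(v)$ be the inner integral when $|\xi(v)|>\Xi$, and $0$ otherwise. The kernel of $UU^*$ at $(v,v+s)$, where $|s|\leq1/2$, is either zero or
$$
\int_{I_0\cap(I_0-s)}e(\phi(y))\psi(y)\psi(y+s)\,dy,\qquad\phi(y)=\xi\beta(y)-\xi'\beta(y+s),
$$
with $Z=\max\{|\xi|,|\xi'|\}>\Xi$. The function $\varrho=\beta''/\beta'$ satisfies
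$$
\varrho'(y)=-16L^{-1}e^{4y/L}+O(L^{-2}).
$$
Moreover,
$$
\phi''(y)-\varrho(y+s)\phi'(y)=\xi\beta'(y)\big(\varrho(y)-\varrho(y+s)\big),
$$
and a similar identity isolates $\xi'$. Hence $|\phi'|+|\phi''|\gg Z|s|/L$, while $\phi'',\phi'''\ll Z$. So the range splits into $O(L/|s|)$ intervals of length $O(|s|/L)$, on each of which one of $|\phi'|,|\phi''|$ is $\gg Z|s|/L$. By partial integration or the second derivative test, the kernel is
$$
\ll\min\{1,\ L^2s^{-2}\Xi^{-1/2}\}.
$$
Schur's test gives $\|U\|^2\ll L\Xi^{-1/4}$. Therefore $T\ll R^{-1/4}+L^{1/2}R^{-1/32}$, up to a negligible error.
\end{proof}

Now let $\mu>0$, and take $\eta<\mu$, $s$ and $\sigma$ from Proposition \ref{control}. We shall show that
\begin{equation}\label{step}
\mathrm H(\mu-\eta)\ \Longrightarrow\ \mathrm H(\mu+\eta/2).
\end{equation}
By Lemma \ref{base} and (\ref{step}), the supremum of the $\mu$ for which $\mathrm H(\mu)$ holds is infinite, which proves Proposition \ref{smooth}. So assume $\mathrm H(\mu-\eta)$.

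Below we divide $\sigma$ boundedly many times by integers of size $L^{O(1)}$, without changing the notation. Cut $\T$ into arcs $W$ of length $\sigma$. A \emph{local character} is a function
$$
\chi(u)=\sum_W\1_W(u)\,\epsilon_We(t_Wu),\qquad|\epsilon_W|\leq1,\quad t_W\in\R.
$$

\begin{lemma}\label{local}
For every $A$ there is $B$ with the following property. If $\chi$ is a local character and $F_1,F_2$ have order $C$, then the arcs with $|t_W|>L^B/\sigma$ contribute at most $L^{-A}$ to $T(\chi,F_1,F_2)$.
\end{lemma}
\begin{proof}
Suppose that $|T(\chi,F_1,F_2)|>L^{-A}$. It suffices to find an arc with $\epsilon_W\neq0$ and $|t_W|\leq L^{O(1)}/\sigma$. Let $Y$ be a power of $L$. Partition $\R$ into intervals of length $Y^2/\sigma$, and group the arcs into classes according to the interval containing $t_W$. Let $\chi^\flat$ be the part of $\chi$ on the classes of measure at most $1/Y$.

Let $k$ be the difference of two independent uniform points of $[0,\sigma/Y]$. Translating $u$ and using Cauchy-Schwarz, we get
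$$
|T(\chi^\flat,F_1,F_2)|^2\leq\E_kT(\Delta_k\chi^\flat,\Delta_kF_1,\Delta_kF_2).
$$
Up to $O(1/Y)$ in $L^1$, the function $\Delta_k\chi^\flat$ equals the step function
$$
\zeta_k=\sum_W\1_W|\epsilon_W|^2e(-t_Wk),
$$
where $W$ runs over the arcs of $\chi^\flat$. This has order $\mu-\eta$, uniformly in $Y$. For every $t$,
$$
\E_k|\widehat\zeta_k(t)|^2\leq\sigma^2\sum_{W,W'}\big|\E_ke((t_W-t_{W'})k)\big|\ll\frac1Y,
$$
because the summand is $O(Y^{-2})$ unless $W$ and $W'$ lie in equal or adjacent classes. By $\mathrm H(\mu-\eta)$, we can therefore choose $Y$ so that $|T(\chi^\flat,F_1,F_2)|\leq L^{-A}/2$.

At most $Y$ classes remain, so one of them makes a large contribution. The restriction of $\chi$ to this class has twisted order $\mu-\eta$. By $\mathrm H(\mu-\eta)$, it has a large Fourier coefficient at some $|t|\leq L^{O(1)}$. This forces $|t_W-t|\leq L^{O(1)}/\sigma$ on one of its arcs with $\epsilon_W\neq0$.
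\end{proof}

Let $g$ have twisted order $\mu+\eta/2$, with twist $e_{t_0}$. Suppose that $g$ satisfies (\ref{high}) and that $T(g,F_1,F_2)$ is large. None of the exponents below depends on $R$. Put
$$
F(u)=\E_nF_1(u+a(n))F_2(u+a(n+h)).
$$
Let $\cK_0$ be $e_{-t_0}$ times the Fej\'er kernel of degree $N^{\mu+\eta}$, and let $\cK=\cK_0-V_R*\cK_0$. Then $\|\cK\|_1\leq4$, and $\widehat\cK$ is real. By (\ref{high}), $\int g\,(\cK*F)$ differs negligibly from $\int gF$. Hence, with
$$
G=\cK*\cK*F,
$$
the quantity $T(\overline G,F_1,F_2)=\|\cK*F\|_2^2$ is large. By Bernstein's inequality $G$ has twisted order $\mu+\eta$. So $\|G\|_{U^s(\sigma)}$ is large, by Proposition \ref{control}(ii). Note that $G$ is an average over $y$ and $n$ of the functions
\begin{equation}\label{Gy}
\gamma(y)F_1(u-y+a(n))F_2(u-y+a(n+h)),\qquad\gamma(y)\ll1.
\end{equation}

We reduce $s$ to $2$ by the degree lowering method of Peluse \cite{Pe19} and Peluse and Prendiville \cite{PP24}. For $|f|\leq1$ we have
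\begin{equation}\label{U2}
\|f\|_{U^2(\sigma)}^4\ll\sum_W\sup_t\bigg|\int_Wf(u)e(tu)\,du\bigg|.
\end{equation}
Indeed, if $u\in W$, then the other three points lie in an arc of length $5\sigma$. The Fourier transform of the density of each $k_i$ has integral $1/\sigma$. Expanding both densities and applying Plancherel's theorem gives (\ref{U2}).

Suppose that $\|G\|_{U^{r+2}(\sigma)}$ is large, where $r\geq1$. Apply (\ref{U2}) to $\Delta_\bk G$ with $\bk\in\R^r$. For a large proportion of the pairs $(W,\bk)$, which we call good, there is a frequency $t_W(\bk)$ such that
$$
\E_{u\in W}\Delta_\bk G(u)\,e(t_W(\bk)u)
$$
is large. Let $\chi_\bk$ be a local character with these frequencies, which vanishes on the other arcs and whose phases make these averages positive. Apply (\ref{inter}) with the representation (\ref{Gy}). The result is a large average of forms $T$. Their last two arguments are products of translates of $F_1$, $F_2$ and their conjugates, so they have order $C$. Their first argument is a local character with frequencies
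$$
\pm\sum_\omega(-1)^{|\omega|}t_W(\bk^\omega).
$$
By Lemma \ref{local}, for a large proportion of the triples $(W,\bk^0,\bk^1)$, all the pairs $(W,\bk^\omega)$ are good and this frequency is $O(L^{O(1)}/\sigma)$. Fix a suitable $\bk^1$. Then, for a large proportion of the pairs $(W,\bk)$, the pair is good and
$$
t_W(\bk)=\sum_{i=1}^r\tau_{W,i}(\bk)+O(L^{O(1)}/\sigma),
$$
where $\tau_{W,i}$ does not depend on $k_i$.

Subdivide each $W$ into $L^{O(1)}$ equal arcs $W'$, so short that the last error term gives an almost constant phase on each. Then
$$
\E_{W'}\E_\bk\bigg|\E_{u\in W'}\Delta_\bk G(u)\,e\bigg(u\sum_{i=1}^r\tau_{W,i}(\bk)\bigg)\bigg|^2
$$
is large. Expand the square and apply (\ref{box}) for fixed $u,u'\in W'$. This removes the phases, and shows that
$$
\E_{\bk^0,\bk^1}\E_{W'}\big|\E_{u\in W'}G^*(u)\big|^2
$$
is large. The means over $W'$ hardly change if $G^*$ is first averaged over an interval shorter than $W'$ by a high power of $L$. So, after dividing $\sigma$ by a suitable integer of size $L^{O(1)}$ and using monotonicity, we find that $\|G\|_{U^{r+1}(\sigma)}$ is large.

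Thus we reach $U^2(\sigma)$. By (\ref{U2}), $\int G\chi$ is large for some local character $\chi$. By (\ref{Gy}) and Lemma \ref{local}, we may discard the arcs with $|t_W|>L^{O(1)}/\sigma$. Then $\chi$ has order $\mu-\eta$. Writing $\check\cK(y)=\cK(-y)$, we have
$$
\int G\chi=T(\check\cK*\check\cK*\chi,F_1,F_2).
$$
The first argument on the right has order $\mu-\eta$, and its Fourier coefficients vanish on $[-R,R]$. This contradicts $\mathrm H(\mu-\eta)$ when $R$ is a sufficiently high power of $L$. So (\ref{step}) and Proposition \ref{smooth} are proved.\qed

\section{The densification method for the Piatetski-Shapiro primes}

Fix $\mu>1$, and let $C=\mu+1$. Take $\eta<\min\{1/10,(\mu-1)/3\}$, $s$ and $\sigma$ as in Proposition \ref{control}. All estimates below are uniform for $|c_0-\mu|\leq\eta/2$. Put
$$
X=N^{c_0},\qquad x(v)=\exp(c_0Le^{4v/L})\qquad(0\leq v<1).
$$
Then $x,x',x''\asymp X$. For $0\leq u\leq1/2$ and $N\leq y\leq3N$, we have
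\begin{equation}\label{coordinates}
x(u+a(y))=y^c,\qquad\text{where }c=c_0e^{4u/L}.
\end{equation}

Let $\varpi(m)=\log m$ if $m$ is prime, and $\varpi(m)=0$ otherwise. Regard $f(v)=\varpi([x(v)])$ as a function on $\T$. It has order $\mu+\eta/2$. Let $\cA$ be convolution with the uniform measure on $[-N^{-1-\eta},N^{-1-\eta}]$. Since $XN^{-1-\eta}\geq N^\eta$, the Brun-Titchmarsh inequality gives
\begin{equation}\label{BT}
\cA f\ll1.
\end{equation}

Fix $\ell\geq1$. Let $H_1,\ldots,H_\ell$ be sets of non-negative integers of size $O(L)$, each with $\gg L$ elements. Define
$$
\cR(u;f_1,\ldots,f_\ell)=\frac1{|H_1|\cdots|H_\ell|}\E_n\sum_{\substack{h_j\in H_j\\ \text{distinct}}}\prod_{j=1}^\ell f_j(u+a(n+h_j)).
$$
The next proposition says that the primes may be replaced by their local density.

\begin{proposition}\label{correlation}
Let $f_j(v)=f(v)\1_{[x(v)]\equiv b_j\pmod{q}}$. For all $u\in\T$ outside a set of negligible measure,
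$$
|\cR(u;f_1,\ldots,f_\ell)-\cR(u;\cA f_1,\ldots,\cA f_\ell)|\leq L^{-1/3}.
$$
\end{proposition}

We first record two consequences of the previous sections. If $g,F_1,F_2$ have order $C$, then
\begin{equation}\label{orthogonal}
T(g,F_1,F_2-\cA F_2)\text{ is negligible}.
\end{equation}
By Proposition \ref{smooth}, it is enough to check this for $g=e_t$ with $|t|\leq L^{O(1)}$. We use (\ref{bilinear}). For $|\xi|\leq N^{1+\eta/2}$, the multiplier of $1-\cA$ is $O(N^{-\eta/2})$. For $N^{1+\eta/2}<|\xi|\leq N^{2C+1}$, Lemma \ref{exp} applies. The remaining $\xi$ are negligible by (\ref{order}).

Next, if $\phi$ has order $C$ and $I_0,\psi$ are as in (\ref{psi}), then
\begin{equation}\label{equi}
\E_n\phi(u+a(n+h))-\int_{I_0}\phi(u+y)\psi(y)\,dy\text{ is negligible in }L^2(\T).
\end{equation}
Indeed, the two Fourier multipliers differ by $O(LN^{-1/2})$ for $|t|\leq N^{1/2}$, and both are $O(N^{-\kappa})$ for $N^{1/2}<|t|\leq N^{2C+1}$.

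We compare two sieve models of the primes, as Tao and Ter\"av\"ainen \cite{TT25} do. Let
$$
\Lambda_y(m)=\prod_{p\leq y}\frac{\1_{p\nmid m}}{1-1/p},\qquad z=N^{1/(\log L)^2},\qquad w=\exp\big((\log L)^2\big).
$$
Put $\nu(v)=\Lambda_z([x(v)])$ and $\nu^\sharp(v)=\Lambda_w([x(v)])$. Both have order $\mu+\eta/2$. By Mertens' theorem,
\begin{equation}\label{major}
f\ll(\log L)^2\nu,\qquad\nu^\sharp\ll(\log L)^2.
\end{equation}

\begin{lemma}\label{sieve}
$\|\nu-\nu^\sharp\|_{U^s(\sigma)}$ is negligible.
\end{lemma}
\begin{proof}
Let $r=2^s$. Let $d_1,\ldots,d_r$ be distinct integers of size $O(N)$, occupying $\rho(p)$ classes modulo $p$. Let $y_i\in\{w,z\}$, and let $m$ run over an interval of length $\gg N^{1/2}$. The fundamental lemma of the sieve \cite[Theorem 2.5]{HR74} evaluates $\E_m\prod_i\Lambda_{y_i}(m+d_i)$ as the product of its local factors. The error is negligible, because $\log N/\log z=(\log L)^2$. For $p>w$ the local factor is $1+O(p^{-2})$, except at the $O(L)$ primes dividing some $d_i-d_j$, where it is $1+O(p^{-1})$. So, up to a negligible error, the average is
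$$
\prod_{p\leq w}\bigg(1-\frac{\rho(p)}p\bigg)\bigg(1-\frac1p\bigg)^{-r}.
$$
This does not depend on the $y_i$. Hence
\begin{equation}\label{cancel}
\E_m\prod_{i=1}^r(\Lambda_z-\Lambda_w)(m+d_i)\text{ is negligible}.
\end{equation}

Now consider $\int\Delta_\bk(\nu-\nu^\sharp)$. We have $N^{\eta/2}\ll X\sigma\ll N^{1/4}$. So, apart from a negligible proportion of $\bk$, the points $\omega\cdot\bk$ are $2/X$-separated. Cut $[0,1)$ into intervals of length $\asymp N^{-1/2}$, and discard the first and the last. On each of the others,
$$
x(v+\omega\cdot\bk)=x(v)+x_\omega+O(N^{-1/4}),
$$
where the constants $x_\omega\ll N^{1/4}$ are $2$-separated. The error term changes an integer part only for a proportion $O(N^{-1/4})$ of the $v$. Take $x=x(v)$ as the new variable; the Jacobian is constant up to a factor $1+O(N^{-1/2})$. Fixing the fractional part of $x$, we arrive at (\ref{cancel}).
\end{proof}

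\begin{proof}[Proof of Proposition \ref{correlation}]
We replace the $f_j$ by $\cA f_j$ one at a time. By symmetry and (\ref{BT}), it suffices to treat
$$
\cR_0(u)=\cR(u;f_1-\cA f_1,f_2,\ldots,f_\ell),
$$
where $f_2,\ldots,f_\ell$ are now any functions of order $\mu+\eta/2$ with $0\leq f_j\ll1+f$.

Suppose that $\cR_0$ has constant sign and modulus at least $L^{-1/3}/\ell$ on a set $E$ of measure at least $L^{-A}$. Let $g$ be the convolution of $\1_E/|E|$ with the uniform measure on $[0,N^{-\mu-\eta}]$. Then $g\geq0$, $\int g=1$, and $g$ has order $\mu+\eta$. Since $\cR_0$ has order $\mu+\eta/2$, (\ref{order}) gives
\begin{equation}\label{lower}
\bigg|\int g\,\cR_0\bigg|\gg L^{-1/3}.
\end{equation}

Define the dual function
$$
\Psi(v)=\frac1{|H_1|\cdots|H_\ell|}\sum_{\substack{h_j\in H_j\\ \text{distinct}}}\E_n\,g(v-a(n+h_1))\prod_{j=2}^\ell f_j\big(v+a(n+h_j)-a(n+h_1)\big).
$$
For every $\phi$, we have
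\begin{equation}\label{dual}
\int g(u)\cR(u;\phi,f_2,\ldots,f_\ell)\,du=\int\phi\Psi.
\end{equation}
Put $G=\Psi-\cA\Psi$, so that $\int g\,\cR_0=\int f_1G$. The function $G$ is a combination, of bounded total mass, of functions $\E_n\Phi_n$ as in Proposition \ref{control}(i). By that proposition and Lemma \ref{sieve}, $\int(\nu-\nu^\sharp)G^2$ is negligible. Since $\int f\ll1$, it follows from (\ref{major}) that
\begin{equation}\label{densify}
\bigg|\int g\,\cR_0\bigg|^2\leq\int f\cdot\int fG^2\ll(\log L)^4\|G\|_2^2+L^{-10}.
\end{equation}

It remains to bound $\|G\|_2$. Put $G_1=G-\cA G$, so that $\|G_1\|_2\leq2\|G\|_2$. By (\ref{dual}),
$$
\|G\|_2^2=\int G_1\Psi=\int g(u)\cR(u;G_1,f_2,\ldots,f_\ell)\,du.
$$
Let $H=H_1\cup\cdots\cup H_\ell$, and define three functions of $(u,n)$ by
\begin{gather*}
S_0=1+\frac1L\sum_{h\in H}f(u+a(n+h)),\\
S_1=\E_{h\in H_1}G_1(u+a(n+h)),\qquad S_2=\frac1L\sum_{h\in H}G_1(u+a(n+h))^2.
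\end{gather*}
Write $\langle S\rangle=\int g(u)\E_nS\,du$. In the sum defining $\cR$, let $h_1$ run freely over $H_1$, and subtract the terms with $h_1=h_j$ for some $j\geq2$. Since $f_j^2\ll L(1+f)$, Cauchy-Schwarz gives
$$
\frac1{L^2}\sum_{h\in H}|G_1f_j|(u+a(n+h))\ll L^{-1/2}(S_0S_2)^{1/2}.
$$
Therefore
\begin{equation}\label{Gbound}
\|G\|_2^2\ll\big\langle(|S_1|+L^{-1/2}S_2^{1/2})S_0^{\ell-1}\big\rangle\ll\big\langle S_1^2+L^{-1}S_2\big\rangle^{1/2}\big\langle S_0^{2\ell-2}\big\rangle^{1/2}.
\end{equation}

For distinct $h_1,\ldots,h_r$, Proposition \ref{control}(i) and Lemma \ref{sieve} allow us to replace each $\nu$ in $\langle\prod_i\nu(u+a(n+h_i))\rangle$ by $\nu^\sharp$, with negligible error. Hence
$$
\bigg\langle\prod_{i=1}^rf(u+a(n+h_i))\bigg\rangle\ll(\log L)^{4r}.
$$
In the expansion of a power of $S_0$, each repeated shift costs a factor $f\ll L$ and removes one free summation. So $\langle S_0^{2\ell-2}\rangle\ll(\log L)^{O(1)}$.

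The off-diagonal terms of $\langle S_1^2\rangle$ are negligible, by (\ref{orthogonal}) and a shift of $n$ by $O(L)$. The diagonal terms give $O(L^{-1}\langle S_2\rangle)$. By (\ref{equi}) with $\phi=G_1^2$, we have $\langle S_2\rangle\ll\|G_1\|_2^2+L^{-30}$. Thus (\ref{Gbound}) becomes
$$
\|G\|_2^2\ll L^{-1/2}(\log L)^{O(1)}\|G\|_2+L^{-10}.
$$
So $\|G\|_2\leq L^{-1/2+o(1)}$, and (\ref{densify}) contradicts (\ref{lower}).
\end{proof}

\section{The Proof of Theorems \ref{main}--\ref{small}}

For $0<\vartheta<1$ and $q\geq1$, consider the estimate
\begin{equation}\label{short}
\int_X^{2X}\bigg|\sum_{\substack{x<m\leq x+X^\vartheta\\ m\equiv b\pmod{q}}}\varpi(m)-\frac{X^\vartheta}{\varphi(q)}\bigg|\,dx\ll_A\frac{X^{1+\vartheta}}{(\log X)^A}\qquad(X\to\infty),
\end{equation}
for all $A$ and all $b$ coprime to $q$. When $q=1$, it holds for $2/15<\vartheta\leq0.99$ by Guth and Maynard \cite[Corollary 1.4]{GM}, and for every $\vartheta$ under the Riemann hypothesis by Selberg \cite{Se43}. For every fixed $q$, it holds for $\vartheta>1/6$; see \cite[Theorem 1.1]{Ko15}. So Theorems \ref{main} and \ref{residue} follow once we deduce from (\ref{short}) the conclusion of Theorem \ref{residue}, for this $q$ and almost every $c>1/(1-\vartheta)$.

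Keep the notation of Section 4. Let $\pi_b(n)=1$ if $[n^c]$ is a prime congruent to $b$ modulo $q$, and $\pi_b(n)=0$ otherwise. Let $I_1,\ldots,I_\ell\subset[0,\infty)$ be bounded intervals of positive length with rational endpoints, and take $H_j=LI_j\cap\Z$.

For each $N$, cover $[\mu-\eta/2,\mu+\eta/2]$ by $O(L)$ intervals $[c_0,c_0e^{2/L}]$. By (\ref{coordinates}), the exceptional sets in Proposition \ref{correlation} correspond to a set of exponents of measure $O(L^{-2})$. From now on let $N$ run through the powers of $1+\epsilon_0$. These measures then have a finite sum, and the Borel-Cantelli lemma applies. Also $\log[(n+h)^c]=cL+O(1)$. Using (\ref{BT}) to drop the distinctness condition, we get for almost every $c$ in this range that
\begin{equation}\label{moments}
\E_n\sum_{\substack{h_j\in LI_j\\ \text{distinct}}}\prod_{j=1}^\ell\pi_{b_j}(n+h_j)=\E_n\prod_{j=1}^\ell Y_j(n)+o(1),
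\end{equation}
where
$$
Y_j(n)=\frac1{cL}\sum_{h\in LI_j}\cA f_j(u+a(n+h)).
$$
We may assume this simultaneously for all $\ell,q,b_j,I_j$ and all rational $\epsilon_0$. Any open set of exponents is covered by countably many of the ranges $|c-\mu|<\eta/2$, so it is enough to work in one of them.

Suppose that (\ref{short}) holds and $\mu(1-\vartheta)>1$. Take $\eta$ so small that $XN^{-1-\eta}\geq X^\vartheta N^\eta$. Up to a negligible error, $\cA f_j(v)$ is then an average of normalized sums of the kind in (\ref{short}). Hence $\|\cA f_j-1/\varphi(q)\|_1$ is negligible. By Markov's inequality and the Borel-Cantelli lemma again, for almost every $c$ we obtain
\begin{equation}\label{poisson}
\E_n\sum_{\substack{h_j\in LI_j\\ \text{distinct}}}\prod_{j=1}^\ell\pi_{b_j}(n+h_j)\longrightarrow\prod_{j=1}^\ell\frac{|I_j|}{c\varphi(q)}.
\end{equation}
By monotonicity, this extends to all bounded intervals $I_j\subset[0,\infty)$.

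Next we place the origin at a prime. For $\ell\geq0$ and $I_j\subset(0,\infty)$, let
$$
V=\E_n\pi_{b_0}(n)\sum_{\substack{h_j\in LI_j\\ \text{distinct}}}\prod_{j=1}^\ell\pi_{b_j}(n+h_j).
$$
Replace $n$ by $n+h_0$, and sum over $0<h_0\leq\epsilon L$. Up to $o(1)$, the result $[\epsilon L]V$ lies between two sums of the form (\ref{poisson}), which have the extra interval $(0,\epsilon]$ and in which each $I_j$ is shortened or lengthened by $\epsilon$. Letting $\epsilon\to0$, we get
$$
c\varphi(q)L\cdot V\longrightarrow\prod_{j=1}^\ell\frac{|I_j|}{c\varphi(q)}.
$$

Now choose $n\in(N,(1+\epsilon_0)N]$ at random among those with $[n^c]$ prime. By the case $\ell=0$, there are $(1+o(1))\epsilon_0N/(cL)$ such $n$, and the class of $[n^c]$ is asymptotically uniform. Condition on that class. Consider the points $h/(cL)$ with $h\geq1$ and $[(n+h)^c]$ prime, each marked by the class of that prime. We have just shown that their joint factorial moments tend to those of a Poisson process of intensity $1$ with independent uniform marks. By the method of moments, the marked points converge in distribution to this process. In particular, the first $m$ spacings and the marks become independent, and the spacings become exponential.

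Write $p_j^{(c)}=[n_j^c]$. For $n_j\asymp N$ and any fixed $t$,
\begin{equation}\label{normal}
\min\{\delta_j,t\}=\min\bigg\{\frac{n_{j+1}-n_j}{cL},\ t\bigg\}+o(1).
\end{equation}
So the asserted proportions hold among the $j$ with $n_j\in(N,(1+\epsilon_0)N]$. Sum over these blocks. The last incomplete block contains a proportion $O(\epsilon_0)$ of the indices, and $\epsilon_0$ is an arbitrarily small rational. This proves Theorems \ref{main} and \ref{residue}.

Finally, we prove Theorem \ref{small}. Take $q=1$ and any $\mu>1$. Let every $I_j$ be $(0,ct]$, where $ct$ is rational, and write $Y(n)$ for the common value of the $Y_j(n)$. By (\ref{BT}), we have $0\leq Y(n)\leq C_0t$, with $C_0$ depending only on $\mu$ and $\eta$. By (\ref{equi}), the Borel-Cantelli lemma and the prime number theorem, $\E_nY(n)\to t$ for almost every $c$. So (\ref{moments}) with $\ell=1$ shows that a block again contains $(1+o(1))\epsilon_0N/(cL)$ of the $n_j$.

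By (\ref{moments}) and the Bonferroni inequalities, the proportion of $n$ for which $(n,n+ctL]$ contains some $n_j$ is
$$
1-\E_ne^{-Y(n)}+o(1).
$$
On the other hand, the number of such $n$ is $\sum_j\min\{n_{j+1}-n_j,[ctL]\}+O(L)$, where $n_j$ runs over the block. By (\ref{normal}), the mean of $\max\{t-\delta_j,0\}$ over the block is therefore
$$
t-1+\E_ne^{-Y(n)}+o(1).
$$
This is at least $t-1+e^{-t}+o(1)$ by Jensen's inequality. It is at most $C_0t^2/2+o(1)$, since $e^{-Y}\leq1-Y+Y^2/2$. By continuity, both bounds hold for every $t>0$. Now use
$$
\frac{\max\{t-\delta_j,0\}}t\leq\1_{\delta_j\leq t}\leq\frac{\max\{2t-\delta_j,0\}}t,
$$
and sum over the blocks as before.\qed

\begin{Rem}
Any improvement of the exponent in (\ref{short}) widens the range of $c$ at once. The average over $c$, however, is essential to our proof. We expect that there are no exceptional exponents other than the integers.
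\begin{conjecture}
The conclusion of Theorem \ref{residue} holds for every non-integral $c>1$.
\end{conjecture}
\end{Rem}

\end{document}
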